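\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Schauder estimates for ratios of elliptic solutions]{A short proof of the Schauder estimates\\ for ratios of elliptic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u,v$ solve $\div(A\nabla u)=\div(A\nabla v)=0$, and suppose that $v$ vanishes wherever $u$ does. Vita recently proved that $v/u$ satisfies Schauder estimates across the whole nodal set of $u$, with constants that depend on $u$ only through its doubling constant. We give a short proof of this theorem. At each small scale, both $u$ and the remainder $v-\pi u$, with $\pi$ a polynomial, are close to polynomials of bounded degree. This reduces the problem to a division lemma in a finite-dimensional space. A single iteration then shows that $A\in C^{k-1,\alpha}$ implies $v/u\in C^{k,\alpha}$ for every $k\ge1$. In particular, under the doubling assumption, the $C^{1,\alpha}$ estimate holds for H\"older coefficients.
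\end{abstract}

\maketitle

\section{Introduction}

Two positive harmonic functions that vanish on the same piece of a reasonable boundary do so at comparable rates. This is the \emph{boundary Harnack principle}; see for instance \cite{JerKen82}. Its \emph{higher order} form, due to De Silva and Savin \cite{DesSav15}, says that near a $C^{k,\alpha}$ boundary their ratio is itself of class $C^{k,\alpha}$.

The same question can be asked when the boundary is the nodal set $Z(u)=\{u=0\}$ of a solution, which may be singular. For harmonic functions, Logunov and Malinnikova \cite{LogMal15,LogMal16} showed that the ratio is real analytic across $Z(u)$. For Lipschitz coefficients, Lin and Lin \cite{LinLin22} obtained H\"older continuity with a small exponent. Terracini, Tortone and Vita proved a priori $C^{0,\alpha}$ bounds in all dimensions \cite{TerTorVit26a} and $C^{1,\alpha}$ estimates in the plane \cite{TerTorVit26b}; see also \cite{Fio26}. The full Schauder theory, in every dimension, was established by Vita \cite{Vit26}. The purpose of this note is to give a simpler proof of his results.

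We write $L_A=\div(A\nabla\,\cdot\,)$ and consider nontrivial weak solutions $u,v\in H^1(B_2)$ of
\begin{equation}\label{eq:problem}
L_Au=L_Av=0,\qquad Z(u)\subseteq Z(v)\qquad\text{in }B_2\subset\R^n,\quad n\ge2.
\end{equation}
For some $0<\lambda\le\Lambda$ the coefficients satisfy
\begin{equation}\label{eq:elliptic}
A=A^T,\qquad \lambda|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2\qquad\text{for }x\in B_2,\ \xi\in\R^n,
\end{equation}
and for some $D\ge2^n$ the denominator satisfies
\begin{equation}\label{eq:doubling}
\int_{B_{2r}(x)}u^2\le D\int_{B_r(x)}u^2\qquad\text{for }x\in B_{3/2},\ 0<r\le1/4.
\end{equation}

\begin{Theorem}\label{thm:main}
Let $k\ge1$ be an integer and $0<\alpha<1$. Suppose that \eqref{eq:problem}--\eqref{eq:doubling} hold and that $\|A\|_{C^{k-1,\alpha}(B_2)}\le L$. Then $v/u$ has exactly one continuous extension $w$ to $B_1$, and
\begin{equation}\label{eq:main}
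\|w\|_{C^{k,\alpha}(B_1)}\le C\,\frac{\|v\|_{L^2(B_2)}}{\|u\|_{L^2(B_1)}},\qquad C=C(n,\lambda,\Lambda,L,D,k,\alpha).
\end{equation}
\end{Theorem}

For $k\ge2$ this is \cite[Theorem 1.3]{Vit26}. If $[A]_{C^{0,1}(B_2)}\le L$, then $\|A\|_{C^{0,\alpha}(B_2)}\le C(n,\Lambda,L)$ for every $\alpha\in(0,1)$. Hence the case $k=1$ contains the other two main results of that paper, namely the $C^{0,\alpha}$ and $C^{1,\alpha}$ estimates for Lipschitz coefficients \cite[Theorems 1.1 and 1.2]{Vit26}. It is slightly stronger, since $A$ need only be H\"older continuous. In that class \eqref{eq:doubling} is a real restriction, whereas for Lipschitz coefficients it holds locally, with some constant, by \cite{GarLin86}.

\subsection{Strategy of the argument}
As in \cite{DesSav15,Vit26}, we look for a polynomial $\pi$ of degree at most $k$ such that $v-\pi u$ is smaller than $u$ by a factor $r^{k+\alpha}$ on balls of radius $r$. The obstacle is compactness. The remainder $v-\pi u$ does not solve the equation, and it is much smaller than the two terms that make it up.

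In \cite{Vit26} this is handled by a blow-up of the best weighted $L^2$ fits. An iterated correction scheme shows that the limit is polyharmonic in $\R^n$, and a Liouville theorem shows that it is a polynomial. The argument is run for $C^{0,\alpha}$, then for $C^{1,\alpha}$, then for $C^{k,\alpha}$, and each stage uses the one before.

We do not look for an equation for the remainder. We show directly that it is almost a polynomial. There are three steps:
\begin{itemize}
\item[$1)$] a solution that grows at most polynomially above the scale $r$ agrees on $B_r$ with a polynomial of bounded degree, up to a relative error $r^{k-1+\alpha}$ (Lemma \ref{lem:approx});
\item[$2)$] if $V$ is close to a polynomial, $U$ is close to a harmonic polynomial and $Z(U)\subseteq Z(V)$, then $V$ can be divided by $U$ with a small remainder on a smaller ball (Lemma \ref{lem:stable});
\item[$3)$] point $2)$ is iterated, and point $1)$ verifies its hypotheses at each scale (Proposition \ref{prop:decay}).
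\end{itemize}
The link between the first two steps is the identity
\[
v-\pi u=\big(v-\pi(0)u\big)-\big(\pi-\pi(0)\big)u .
\]
The first term on the right is a solution, and the second is a polynomial times a solution. Both are smaller than $u$ by a factor $r$, and the iteration itself provides this bound, so no preliminary regularity of $v/u$ is needed. By point $1)$, both terms are polynomials up to an error $r\cdot r^{k-1+\alpha}$ relative to $u$. This is exactly the accuracy required. Best fits, entire limits, polyharmonic functions and Liouville theorems play no role.

Several ingredients are borrowed. The identity above, the use of the Taylor polynomial of $A$, and the passage of the nodal inclusion to a limit that is then divided by a harmonic polynomial all appear in \cite{Vit26}. Point $1)$ is a finite-scale relative of the expansions of Bers \cite{Ber55} and Han \cite{Han00}, and we prove it by telescoping dyadic replacements, as in Wang's proof of the Schauder estimates \cite{Wan06}. The exact division behind point $2)$ goes back to Brelot--Choquet \cite{BreCho55} and Murdoch \cite{Mur64}. The local form we need is a special case of the division theorem in \cite{LogMal15}, and we include a proof. The iteration follows the compactness method of Caffarelli \cite{Caf89}, with a ratio between consecutive radii that may vary; a variable ratio is also used in \cite{SobTei26}. What we add is the polynomial approximation of the remainder, and the resulting reduction to finite dimensions.

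\subsection{Structure of the paper}
Section \ref{sec:tools} contains points $1)$ and $2)$. Section \ref{sec:schauder} carries out the iteration and proves Theorem \ref{thm:main}. Appendix \ref{app} states the three textbook elliptic estimates that we use.

\medskip
{\bf Notation.} We fix $k$ and $\alpha$ as in Theorem \ref{thm:main} and set
\[
\gamma=k+\alpha,\qquad \|f\|_{x,r}=\sup_{B_r(x)}|f|,\qquad \|f\|_r=\|f\|_{0,r}.
\]
A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,L,D,k,\alpha$. Unless we say otherwise, $c,C>0$ are universal and may change at each occurrence. The space of real polynomials of degree at most $m$ is $\cP_m$. By scaling and the equivalence of norms on $\cP_k$,
\begin{equation}\label{eq:norms}
c\,\|\pi\|_{x,r}\le\sum_{|\nu|\le k}r^{|\nu|}|\partial^\nu\pi(x)|\le C\|\pi\|_{x,r}\qquad\text{for }\pi\in\cP_k,\ x\in\R^n,\ r>0.
\end{equation}

\section{Polynomial approximation and division}\label{sec:tools}

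This section prepares the tools for the iteration. The hypotheses of Theorem \ref{thm:main} are in force throughout. We begin by restating \eqref{eq:doubling} in the supremum norm.

\begin{Lemma}\label{lem:doubling}
Let $N=\lceil\log_2D\rceil$. For $x\in B_1$ and $0<r\le t\le1/4$,
\begin{equation}\label{eq:supdoubling}
\|u\|_{x,t}\le C(t/r)^N\|u\|_{x,r},\qquad 0<\|u\|_{L^2(B_1)}\le C\|u\|_{x,1/4}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $J$ be the least integer with $2^Jr\ge2t$, so that $D^J\le(4t/r)^N$. The first inequality follows from \eqref{eq:E1} and $J$ applications of \eqref{eq:doubling}:
\[
\|u\|_{x,t}^2\le Ct^{-n}\int_{B_{2t}(x)}u^2\le Ct^{-n}D^J\int_{B_r(x)}u^2\le CD^J\|u\|_{x,r}^2 .
\]
If $y,z\in B_{3/2}$ and $|y-z|\le1/4$, then $\int_{B_{1/2}(y)}u^2\le D\int_{B_{1/4}(y)}u^2\le D\int_{B_{1/2}(z)}u^2$. Any $y\in B_{3/2}$ is joined to $x$ by twelve such steps, so
\[
\int_{B_{1/2}(y)}u^2\le D^{13}\int_{B_{1/4}(x)}u^2 .
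\]
The balls $B_{1/2}(y)$ cover $B_2$, so the choice $x=0$ shows that $\|u\|_{L^2(B_1)}>0$. Since $C(n)$ of them cover $B_1$, the last inequality follows as well.
\end{proof}

\subsection{Approximation of solutions by polynomials}
Fix a point of $B_1$ and move it to the origin. Let $T$ be the Taylor polynomial of $A$ at $0$ of degree $k-1$. Its coefficients are universally bounded, and
\begin{equation}\label{eq:taylor}
|A(x)-T(x)|\le C|x|^{\gamma-1},\qquad |A(x)-A(0)|\le C|x|^\alpha\qquad\text{for }|x|<1.
\end{equation}
We fix a universal radius $R\in(0,1/4]$ such that $T$ has ellipticity constants $\lambda/2$ and $2\Lambda$ in $B_R$.

\begin{Lemma}\label{lem:approx}
Let $d\ge0$ be an integer, $K>0$ and $0<r\le R/4$. Let $f\in H^1(B_R)$ satisfy $L_Af=0$ and
\[
\|f\|_t\le K(t/r)^d\qquad\text{for }r\le t\le R.
\]
Then there are $P,Q\in\cP_{d+k}$, with $L_{A(0)}Q=0$, such that
\[
\|f-P\|_r\le CKr^{\gamma-1},\qquad \|f-Q\|_r\le CKr^\alpha .
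\]
Here $C$ depends also on $d$.
\end{Lemma}

\begin{proof}
We may take $K=1$. Let $(M,s)$ be either $(T,\gamma-1)$ or $(A(0),\alpha)$. In both cases $|A-M|\le C|x|^s$ and $s<k$.

Put $t_i=2^ir$ and let $J\ge1$ be the largest integer with $t_J\le R/2$. For $1\le i\le J$ let $h_i$ solve $L_Mh_i=0$ in $B_{t_i}$, with $f-h_i\in H^1_0(B_{t_i})$. Then $L_M(f-h_i)=\div((M-A)\nabla f)$, so \eqref{eq:E3} and \eqref{eq:E1} give
\begin{equation}\label{eq:replacement}
\|f-h_i\|_{t_i}\le Ct_i^{1+s}\|\nabla f\|_{t_i}\le Ct_i^s\|f\|_{2t_i}\le Ct_i^s2^{id}.
\end{equation}
Set $g_i=h_i-h_{i+1}$ for $i<J$, and $g_J=h_J$. Then
\[
L_Mg_i=0\quad\text{in }B_{t_i},\qquad \|g_i\|_{t_i}\le Ct_i^s2^{id}=Cr^s2^{i(d+s)}.
\]
For $i<J$ the bound follows from \eqref{eq:replacement}. For $i=J$ it holds because $\|h_J\|_{t_J}\le C2^{Jd}$ and $t_J>R/4$.

We have $h_1=g_1+\dots+g_J$ in $B_r$, and $r\le t_i/2$ for each $i$. Therefore \eqref{eq:E2} yields
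\[
r^{d+k}\|\nabla^{d+k}h_1\|_r\le C\sum_{i=1}^J2^{-i(d+k)}\|g_i\|_{t_i}\le Cr^s\sum_{i=1}^\infty2^{-i(k-s)}\le Cr^s .
\]
So in $B_r$ the function $h_1$ is within $Cr^s$ of its Taylor polynomial at $0$ of degree $d+k-1$. By \eqref{eq:replacement} with $i=1$, the same is true of $f$. We call this polynomial $P$ when $M=T$, and $Q$ when $M=A(0)$. In the second case $M$ is constant, so $L_M$ annihilates each homogeneous term in the Taylor expansion of $h_1$. Hence $L_{A(0)}Q=0$.
\end{proof}

\subsection{Division by harmonic polynomials}
We first recall the exact division, which is classical \cite{BreCho55,Mur64,LogMal15}.

\begin{Lemma}\label{lem:division}
Let $A_0$ be a constant, symmetric, positive definite matrix. Let $P$ and $Q\not\equiv0$ be real polynomials such that $L_{A_0}Q=0$ and $Z(Q)\cap B_\rho\subseteq Z(P)$ for some $\rho>0$. Then $P=WQ$ near the origin, for some smooth function $W$.
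\end{Lemma}

\begin{proof}
After a linear change of variables, and with a smaller $\rho$, we may assume that $\Delta Q=0$.

We claim that if $Q=FG$ with $F,G$ polynomials and $F(0)=0$, then $F$ changes sign in $B_\rho$. Let $F_*,G_*$ be the nonzero homogeneous parts of lowest degree of $F,G$. Then $F_*G_*$ is the lowest homogeneous part of $Q$. It is therefore harmonic, and its degree exceeds that of $G_*$. A spherical harmonic is orthogonal to all polynomials of lower degree, so $\int_{\partial B_1}F_*G_*^2=0$. The integrand is not identically zero. Thus $F_*$ takes both signs, and so does $F$ near $0$.

Now let $F$ be an irreducible factor of $Q$ with $F(0)=0$. By the claim, $F^2$ does not divide $Q$, and $F$ has opposite signs at two points of $B_\rho$. Rotate so that these points lie on a line parallel to the $x_n$-axis, and write $x=(x',x_n)$. Then $F$ depends on $x_n$, and for all $x'$ in a nonempty open subset of $\R^{n-1}$ it has a zero $(x',x_n)\in B_\rho$. These zeros are also zeros of $P$. If $F$ did not divide $P$, then by Gauss's lemma the two would be coprime in $\R(x')[x_n]$. Clearing denominators in B\'ezout's identity would give polynomials $a,b$ such that $aF+bP$ is a nonzero polynomial in $x'$ alone. This polynomial would vanish on an open set, which is impossible.

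So every irreducible factor of $Q$ that vanishes at $0$ is simple and divides $P$. After these factors are cancelled, the denominator of $W=P/Q$ does not vanish at $0$.
\end{proof}

The next lemma says that this division survives small perturbations. No equation is assumed for $U$ or $V$.

\begin{Lemma}\label{lem:stable}
For every integer $m\ge0$ there is $\eps=\eps(n,\lambda,\Lambda,k,\alpha,m)\in(0,1/2)$ with the following property. Let $U,V\in C(B_1)$ satisfy
\[
\|U\|_1=1,\qquad \|V\|_1\le1,\qquad Z(U)\subseteq Z(V).
\]
Suppose that $\|U-Q\|_1\le\eps$ and $\|V-P\|_1\le\eps$, where $P,Q\in\cP_m$ and $L_{A_0}Q=0$ for some constant matrix $A_0$ satisfying \eqref{eq:elliptic}. Then there are $\theta\in[\eps,1/2]$ and $q\in\cP_k$ such that
\begin{equation}\label{eq:onestep}
\|q\|_1\le1/\eps,\qquad \|V-qU\|_\theta\le\theta^\gamma\|U\|_\theta .
\end{equation}
\end{Lemma}

\begin{proof}
Suppose not, and let $U_j,V_j,P_j,Q_j,A_j$ be a counterexample for $\eps=1/j$. The polynomials $P_j,Q_j$ are bounded in $\cP_m$. Along a subsequence, $A_j\to A_0$, $P_j\to P$ and $Q_j\to Q$. Then $U_j\to Q$ and $V_j\to P$ uniformly in $B_1$, with $\|Q\|_1=1$ and $L_{A_0}Q=0$.

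Let $z\in Z(Q)\cap B_1$. By the strong maximum principle, $Q$ takes both signs in every ball around $z$. Hence, for large $j$, there are zeros $z_j$ of $U_j$ with $z_j\to z$. Since $V_j(z_j)=0$, we get $P(z)=0$.

Lemma \ref{lem:division} now gives $P=WQ$ near $0$, with $W$ smooth. Let $q\in\cP_k$ be the Taylor polynomial of $W$ at $0$. As $\gamma<k+1$, we can fix $\theta\in(0,1/2]$ so small that
\[
\|P-qQ\|_\theta=\|(W-q)Q\|_\theta\le\tfrac12\theta^\gamma\|Q\|_\theta .
\]
Since $\|Q\|_\theta>0$, it follows that $\|V_j-qU_j\|_\theta\le\theta^\gamma\|U_j\|_\theta$ for large $j$. For large $j$ we also have $\theta\ge1/j$ and $\|q\|_1\le j$. This is a contradiction.
\end{proof}

\section{$C^{k,\alpha}$ estimates under $C^{k-1,\alpha}$ coefficients for $k\ge1$}\label{sec:schauder}

We now prove Theorem \ref{thm:main}. We keep $N$ and $R$ from Section \ref{sec:tools} and write $\cN=\|v\|_{L^2(B_2)}/\|u\|_{L^2(B_1)}$.

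\subsection{Decay of the remainder}

\begin{Proposition}\label{prop:decay}
For every $x\in B_1$ there is $\pi_x\in\cP_k$ such that $|\partial^\nu\pi_x(x)|\le C\cN$ for $|\nu|\le k$, and
\begin{equation}\label{eq:decay}
\|v-\pi_xu\|_{x,t}\le C\cN\,t^\gamma\|u\|_{x,t}\qquad\text{for }0<t\le R.
\end{equation}
\end{Proposition}

\begin{proof}
Move $x$ to the origin. Let $\eps$ be given by Lemma \ref{lem:stable} for $m=N+2k+2$; it is universal. A universal radius $r_0\le R/4$ will be chosen in Step 4. Until then, no constant $C$ depends on $r_0$.

\medskip
{\bf Step 1: normalization and the inductive claim.}
By \eqref{eq:E1} and \eqref{eq:supdoubling},
\[
\|v\|_R\le C\|v\|_{L^2(B_2)}\le C\cN r_0^{-N}\|u\|_{r_0}.
\]
After dividing $v$ by $C\cN r_0^{-N-\gamma}$, we may assume that
\begin{equation}\label{eq:normalization}
\|v\|_R\le r_0^\gamma\|u\|_{r_0},
\end{equation}
and it suffices to prove the statement with $1$ in place of $\cN$.

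Starting from $r_0$ and $\pi_0=0$, we construct radii $r_i$ and polynomials $\pi_i\in\cP_k$ such that
\begin{gather}
\|v-\pi_iu\|_{r_i}\le r_i^\gamma\|u\|_{r_i},\label{eq:ind1}\\
\eps r_i\le r_{i+1}\le r_i/2,\qquad \|\pi_{i+1}-\pi_i\|_{r_i}\le r_i^\gamma/\eps.\label{eq:ind2}
\end{gather}
For $i=0$, \eqref{eq:ind1} follows from \eqref{eq:normalization}. Suppose that \eqref{eq:ind1} holds for $i\le j$ and \eqref{eq:ind2} holds for $i<j$. Write $r=r_j$.

\medskip
{\bf Step 2: control at the larger scales.}
Apply \eqref{eq:norms} to the increments in \eqref{eq:ind2} and sum. The series is geometric because $\gamma-|\nu|\ge\alpha$, and we get
\begin{equation}\label{eq:coefficients}
|\partial^\nu(\pi_j-\pi_i)(0)|\le Cr_i^{\gamma-|\nu|}\qquad\text{for }0\le i\le j,\ |\nu|\le k.
\end{equation}
We deduce that
\begin{equation}\label{eq:allscales}
\|v-\pi_ju\|_t\le Ct^\gamma\|u\|_t\qquad\text{for }r\le t\le R.
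\end{equation}
If $t\ge r_0$, then $\|v\|_t\le t^\gamma\|u\|_t$ by \eqref{eq:normalization}, and $\|\pi_j\|_t\le Ct^\gamma$ by \eqref{eq:coefficients} with $i=0$. Otherwise $r_{i+1}\le t<r_i$ for some $i<j$. Then $r_i\le t/\eps$, and \eqref{eq:ind1}, \eqref{eq:coefficients} and \eqref{eq:supdoubling} give
\[
\|v-\pi_ju\|_t\le\|v-\pi_iu\|_{r_i}+\|\pi_j-\pi_i\|_{r_i}\|u\|_{r_i}\le Cr_i^\gamma\|u\|_{r_i}\le Ct^\gamma\|u\|_t .
\]

\medskip
{\bf Step 3: the remainder is almost a polynomial.}
Set
\[
\sigma=\pi_j-\pi_j(0),\qquad g=v-\pi_j(0)u .
\]
Then $L_Ag=0$ and $v-\pi_ju=g-\sigma u$. By \eqref{eq:coefficients} with $i=0$, the coefficients of $\sigma$ are at most $Cr_0^\alpha$. Since $\sigma(0)=0$,
\begin{equation}\label{eq:sigma}
\|\sigma\|_t\le Cr_0^\alpha t\qquad\text{for }0<t\le R.
\end{equation}
For $r\le t\le R$ we have $t^\gamma\le t^{1+\alpha}\le r_0^\alpha r(t/r)^2$. Hence \eqref{eq:allscales}, \eqref{eq:sigma} and \eqref{eq:supdoubling} imply
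\[
\|g\|_t\le C(t^\gamma+r_0^\alpha t)\|u\|_t\le Cr_0^\alpha r\,\|u\|_r\,(t/r)^{N+2}.
\]
We apply Lemma \ref{lem:approx} with $d=N+2$ twice: to $g$ with $K=Cr_0^\alpha r\|u\|_r$, and to $u$ with $K=C\|u\|_r$. We obtain $P_g,P_u,Q\in\cP_{N+k+2}$, with $L_{A(0)}Q=0$, such that
\[
\|g-P_g\|_r\le Cr_0^\alpha r^\gamma\|u\|_r,\qquad \|u-P_u\|_r\le Cr^{\gamma-1}\|u\|_r,\qquad \|u-Q\|_r\le Cr^\alpha\|u\|_r .
\]
Let $P=P_g-\sigma P_u\in\cP_m$. Using \eqref{eq:sigma} with $t=r$, we conclude that
\begin{equation}\label{eq:close}
\|v-\pi_ju-P\|_r\le C_*r_0^\alpha r^\gamma\|u\|_r,\qquad \|u-Q\|_r\le C_*r_0^\alpha\|u\|_r,
\end{equation}
where $C_*$ is universal and does not depend on $j$ or $r_0$.

\medskip
{\bf Step 4: division and conclusion.}
Choose $r_0$ so that $C_*r_0^\alpha\le\eps$, and set
\[
U(y)=\frac{u(ry)}{\|u\|_r},\qquad V(y)=\frac{(v-\pi_ju)(ry)}{r^\gamma\|u\|_r}.
\]
Then $Z(U)\subseteq Z(V)$. By \eqref{eq:ind1} and \eqref{eq:close}, the pair $U,V$ satisfies the other hypotheses of Lemma \ref{lem:stable} too. With $\theta$ and $q$ from that lemma, define
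\[
r_{j+1}=\theta r,\qquad \pi_{j+1}(y)=\pi_j(y)+r^\gamma q(y/r).
\]
Scaling back \eqref{eq:onestep} gives \eqref{eq:ind2} for $i=j$ and \eqref{eq:ind1} for $i=j+1$. This completes the induction.

Since $r_j\to0$, estimate \eqref{eq:coefficients} shows that $\pi_j$ converges to some $\pi\in\cP_k$ with $|\partial^\nu\pi(0)|\le C$. Letting $j\to\infty$ in \eqref{eq:allscales} gives \eqref{eq:decay}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to compare the polynomials at nearby points.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\cN=1$. For $x\in B_1$ and $|\nu|\le k$ set $w_\nu(x)=\partial^\nu\pi_x(x)$, and let $w=w_0$. By Proposition \ref{prop:decay}, $|w_\nu|\le C$. Letting $t\to0$ in \eqref{eq:decay} shows that $v=wu$ in $B_1$.

Let $x,y\in B_1$ with $0<r=|x-y|\le R/3$. Since $B_r(y)\subset B_{2r}(x)\subset B_{3r}(y)$, estimate \eqref{eq:decay} at both points and \eqref{eq:supdoubling} give
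\[
\|(\pi_x-\pi_y)u\|_{y,r}\le Cr^\gamma\|u\|_{y,r}.
\]
By \eqref{eq:E1} and \eqref{eq:supdoubling}, $r\|\nabla u\|_{y,r}\le C\|u\|_{y,r}$. So $|u|\ge\frac12\|u\|_{y,r}>0$ on some ball $B_{cr}(z)\subset B_r(y)$, and therefore $\|\pi_x-\pi_y\|_{z,cr}\le Cr^\gamma$. By \eqref{eq:norms} and Taylor's formula at $z$, we get $|\partial^\nu(\pi_x-\pi_y)(y)|\le Cr^{\gamma-|\nu|}$. In other words,
\begin{equation}\label{eq:compatible}
|w_\nu(y)-\partial^\nu\pi_x(y)|\le C|x-y|^{\gamma-|\nu|}\qquad\text{for }|\nu|\le k.
\end{equation}

If $|\nu|<k$, the exponent in \eqref{eq:compatible} exceeds $1$. Hence $w_\nu$ is differentiable at $x$, and $\partial_iw_\nu(x)=\partial_i\partial^\nu\pi_x(x)=w_{\nu+e_i}(x)$. It follows that $w_\nu=\partial^\nu w$ for all $|\nu|\le k$.

If $|\nu|=k$, then $\partial^\nu\pi_x$ is the constant $w_\nu(x)$, and \eqref{eq:compatible} reads $|w_\nu(y)-w_\nu(x)|\le C|x-y|^\alpha$. For $|x-y|>R/3$ the same inequality follows from $|w_\nu|\le C$. This proves \eqref{eq:main}.

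Finally, $\{u\ne0\}$ is dense in $B_1$ by \eqref{eq:supdoubling}, so $w$ is the only continuous extension of $v/u$.
\end{proof}

\appendix
\section{Classical elliptic estimates}\label{app}

The following facts are rescaled forms of standard results in \cite{GilTru01}. Here $0<t\le1$, and $M$ is a symmetric matrix field with ellipticity constants $\lambda/2$ and $2\Lambda$. The constants depend only on $n,\lambda,\Lambda$ and on the quantities named in each statement.

\smallskip\noindent\textit{Local boundedness and gradient estimate} \cite[Theorem 8.17 and Section 8.11]{GilTru01}. If $M\in C^{0,\alpha}(B_{2t})$ and $f\in H^1(B_{2t})$ solves $L_Mf=0$, then $f\in C^1(B_{2t})$ and
\begin{equation}\label{eq:E1}
\|f\|_t\le Ct^{-n/2}\|f\|_{L^2(B_{2t})},\qquad t\|\nabla f\|_t\le C\|f\|_{2t},
\end{equation}
with $C$ depending on $\alpha$ and on a bound for $\|M\|_{C^{0,\alpha}(B_{2t})}$.

\smallskip\noindent\textit{Higher derivatives} \cite[Sections 6.4 and 8.3]{GilTru01}. If $M$ is smooth and $h\in H^1(B_t)$ solves $L_Mh=0$, then $h$ is smooth, and for every integer $\ell\ge1$
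\begin{equation}\label{eq:E2}
t^\ell\|\nabla^\ell h\|_{t/2}\le C\|h\|_t,
\end{equation}
with $C$ depending on $\ell$ and on a bound for $\|M\|_{C^{\ell+1}(B_t)}$.

\smallskip\noindent\textit{Maximum principle with a right-hand side} \cite[Theorem 8.16]{GilTru01}. If $X$ is a bounded vector field and $\phi\in H^1_0(B_t)$ solves $L_M\phi=\div X$, then
\begin{equation}\label{eq:E3}
\|\phi\|_t\le Ct\|X\|_t .
\end{equation}

\end{document}
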